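\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bq}{\mathcal{B}_q}
\newcommand{\Tq}{\mathcal{T}_q}
\newcommand{\Ap}{\mathcal{A}^{\varphi}}
\newcommand{\AB}{\mathbf{A}}
\newcommand{\hA}{\widehat{\mathbf{A}}}
\newcommand{\hAqp}{\widehat{\mathbf{A}}_q^{\varphi}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZB}{Z^{\mathcal{B}}}
\newcommand{\ot}{\otimes}
\newcommand{\vn}{\varnothing}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Gr}{Gr}

\title[The Kontsevich integral in handlebodies]
{The Kontsevich integral in handlebodies:\\ a short proof of functoriality and universality}
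\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro and Massuyeau extended the Kontsevich integral to a braided monoidal functor on the category $\B$ of bottom tangles in handlebodies. They proved that it identifies the Vassiliev--Goussarov completion of $\B$ with a category of Jacobi diagrams. We give a short proof of this theorem, for every Drinfeld associator. Functoriality holds because the corrections needed to commute the Kontsevich integral with cabling cancel in pairs at the feet of the handles. Universality is proved with singular tangles, and requires neither Hopf algebras nor a presentation of either category.
\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Background}

Once a Drinfeld associator $\varphi$ \cite{Drinfeld} is chosen, the Kontsevich integral \cite{Kontsevich} becomes a functor $Z$ from parenthesized framed tangles in a cube to Jacobi diagrams \cite{BN-NAT,Cartier,KT,LM}. By cutting a surface into discs and applying $Z$ over each disc, Andersen, Mattes and Reshetikhin \cite{AMR} and Lieberum \cite{Lieberum} obtained universal finite type invariants of links in thickened surfaces with boundary.

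Habiro and Massuyeau \cite{HM} showed that an invariant of this kind is compatible with embeddings of handlebodies into one another. Their result compares Habiro's category $\B$ of \emph{bottom tangles in handlebodies} \cite{Habiro} with a graded linear category $\AB$ of \emph{Jacobi diagrams in handlebodies}. See \cite{Massuyeau} for an exposition, and \cite{Katada} for later work on $\AB$. Our purpose is to give a simpler proof.

\subsection{The functor $\ZB$ and its universality}

Let $\Bq$ be the parenthesized version of $\B$. Let $\hAqp$ be the parenthesized version of the degree-completion $\hA$ of $\AB$, with the associativity isomorphisms and braidings determined by $\varphi$. A bottom tangle in a cube with $m$ handles is glued from a tangle $T_0$ in the cube and tangles $T_1,\dots,T_m$ in the handles. We write it as $[T_0;T_1,\dots,T_m]$, and use the same brackets for the gluing of Jacobi diagrams. Precise definitions are in Section~\ref{sec:categories}.

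The next two statements are Theorems 1.1--1.3 of \cite{HM}.

\begin{theorem}[see Proposition \ref{prop:functor} and Section \ref{sec:end}]\label{th:functor}
For every Drinfeld associator $\varphi$, the category $\hAqp$ is braided monoidal, and the formula
\begin{equation}\label{eq:def}
\ZB[T_0;T_1,\dots,T_m]=[Z(T_0);Z(T_1),\dots,Z(T_m)]
\end{equation}
defines a braided monoidal functor $\ZB:\Bq\to\hAqp$ which is the identity on objects.
\end{theorem}

For $m=0$ this is the usual Kontsevich integral. In \cite{HM} the functor is written $Z_q^\varphi$, and $\ZB$ stands for the tensor-preserving functor $\Bq\to\hA$ obtained from it by dropping parentheses.

\begin{theorem}[see Section \ref{sec:end}]\label{th:universal}
Give $\K\Bq$ and $\K\B$ the Vassiliev--Goussarov filtration, and $\hAqp$ the degree filtration. Then $\ZB$ induces an isomorphism $\widehat{\K\Bq}\cong\hAqp$ of filtered linear braided monoidal categories, and an isomorphism $\Gr\K\B\cong\AB$ of graded linear symmetric monoidal categories.
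\end{theorem}

\subsection{Outline of the proof}

In both $\B$ and $\AB$, composition is defined by a cabling operation $C$. The functors $ZC$ and $CZ$ differ, but they are conjugate by a tensor product $\theta$ of corrections placed at the endpoints of a tangle. We take \eqref{eq:def} as the definition and cable all its pieces at once. At each foot of a handle, $\theta$ appears on one side and $\theta^{-1}$ on the other, so functoriality is a three-line computation.

In \cite{HM} the definition is phrased in terms of the corrections themselves, called cabling anomalies. The proof there uses identities among four kinds of anomalies, their behavior under rotation, and a recursion for iterated cables (Lemmas 3.8, 8.5 and 8.6), and formula \eqref{eq:def} is derived afterwards. None of these steps is needed here.

For universality, we show with singular tangles that $\ZB$ is bijective on each graded piece of each morphism space. All the categorical assertions then follow by transport of structure, including the multiplicativity of the filtration. This replaces the presentation of $\AB$ by Casimir Hopf algebras \cite[Section 5]{HM}, the construction of such an algebra in $\Gr\K\B$, and the description of the filtration by powers of an ideal \cite[Section 10]{HM}.

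Besides Reidemeister's theorem and general position, the only result we quote is the existence of $Z$ in the cube (Theorem \ref{th:Z}). No result of \cite{HM} is used. Its further theorems, on the presentation of $\AB$, transmutation and the LMO functor, are not treated here.

\subsection{Origin of the arguments}

Formula \eqref{eq:def} appears in \cite{HM}, and its invariance is checked as in \cite{AMR,Lieberum}. The cabling formula (Lemma \ref{lem:cabling}) goes back to Le and Murakami \cite{LM-parallel}; compare \cite[Lemma 3.9]{HM} and \cite[Section 3.3]{Pulmann}. We prove it by the standard argument for the uniqueness of duals, together with the fact that braiding and duality determine the square of the twist (the relation $v^2=uS(u)$ of \cite{RT}). Lemma \ref{lem:chords} is part of \cite[Theorem 4.4]{HM}. Our proof of it is a shortened form of the one given there, which adds an auxiliary strand to Bar-Natan's induction \cite{BN}. Realizing chord diagrams by singular knots is classical \cite{BL,BN}, and is done for links in other $3$-manifolds in \cite{AMR} and \cite[Section 3]{Lieberum}. That universality yields the axioms for $\hAqp$ is noted in \cite[Section 9.3]{HM}.

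\subsection{Organization of the paper}

Section \ref{sec:cube} deals with tangles in the cube, and Section \ref{sec:categories} describes $\B$ and $\AB$ by gluing. We construct $\ZB$ in Section~\ref{sec:construction} and finish both proofs in Section \ref{sec:universality}.

\subsection{Conventions}

The ground field $\K$ has characteristic $0$, and $\varphi(X,Y)\in\K\langle\!\langle X,Y\rangle\!\rangle$ is an arbitrary Drinfeld associator. Morphisms are read from top to bottom. Units and monoidal functors are strict. The $1$-manifolds that we cable or glue have no closed components. Numbers in \cite{HM} refer to the version of September 2020.

\section{The Kontsevich integral in the cube}\label{sec:cube}

In this section, we state the properties of $Z$ that we need and compare $Z$ with cabling.

\subsection{The category $\Tq$ of $q$-tangles}

Let $\Mag(\pm)$ be the set of parenthesized words in $+$ and $-$, including the empty word $\vn$. The word $x^*$ is $x$ read backwards with all signs changed. These words are the objects of the braided monoidal category $\Tq$ of framed oriented tangles in the cube, where $+$ marks a downward strand. The associativity isomorphism $\alpha_{x,y,z}:(xy)z\to x(yz)$ is a trivial tangle. The braiding is $\psi_{x,y}:xy\to yx$, with $\psi_{+,+}$ the positive crossing.

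Let $\ca:\vn\to(+-)$ be the cap, $\cu:(-+)\to\vn$ the cup, and $\tau:+\to+$ the positive curl. Composing $\ca$ or $\cu$ with a suitable crossing gives the cap or cup of the opposite orientation, carrying one positive curl. This has two consequences.
\begin{itemize}
\item[(T1)] Under composition and tensor product, $\Tq$ is generated by $\alpha^{\pm1}$, $\psi^{\pm1}$, $\ca$, $\cu$, $\tau^{\pm1}$ and the identities.
\item[(T2)] The tangle $\tau^2$ can be written using only the generators other than $\tau^{\pm1}$: join the curled cap and the curled cup in a zigzag.
\end{itemize}

\subsection{Jacobi diagrams and the functor $Z$}

A \emph{Jacobi diagram} on an oriented $1$-manifold $Y$ is a unitrivalent graph with a cyclic order at each trivalent vertex. Its univalent vertices, or \emph{legs}, are distinct interior points of $Y$, and each of its components has a leg. The \emph{degree} is half the number of vertices. We impose the usual STU relation \cite{BN}. It expresses a trivalent vertex next to a leg as the difference of the two ways to attach its other two edges to $Y$.

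Let $\Ap$ be the monoidal category with object set $\Mag(\pm)$ whose morphisms $x\to y$ are series of Jacobi diagrams on abstract $1$-manifolds with top boundary $x$ and bottom boundary $y$. Let $P_{x,y}:xy\to yx$ be the permutation. Let $t_{x,y}:xy\to xy$ be the sum of all chords from a strand of $x$ to a strand of $y$, each multiplied by the signs of these two strands. Put
\begin{equation}\label{eq:constraints}
\alpha_{x,y,z}=\varphi(t_{x,y}\ot\id_z,\ \id_x\ot t_{y,z}),\qquad
\psi_{x,y}=P_{x,y}\exp(t_{x,y}/2).
\end{equation}

\begin{theorem}[see \cite{BN-NAT,Cartier,KT,LM}]\label{th:Z}
The morphisms \eqref{eq:constraints} make $\Ap$ a braided monoidal category. There is a braided monoidal functor $Z:\Tq\to\Ap$, the identity on objects, such that
\begin{itemize}
\item[(i)] $Z(\gamma)$ lies on the $1$-manifold underlying $\gamma$, and its part of degree $0$ is the empty diagram;
\item[(ii)] $Z(\ca)$ is the empty diagram on $\ca$.
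\end{itemize}
\end{theorem}

Condition (ii) is the normalization used in \cite{HM}. Any other normalization is brought to this one by conjugating $Z$ at each endpoint marked $+$ by a fixed invertible series on one strand.

\subsection{Cabling}

A tangle is \emph{labeled} if each component carries a word $u\in\Mag(\pm)$. The letters of its source and target are then labeled too. The \emph{cabling} $C$ replaces a component labeled $u$ by parallel copies, one for each letter of $u$, and reverses the copies indexed by $-$. On words, it replaces a letter $+$ labeled $u$ by $u$, and a letter $-$ labeled $u$ by $u^*$.

For a Jacobi diagram on a labeled $1$-manifold, $C$ also sums over all ways to move each leg to one of the copies, with a factor $-1$ for each leg on a reversed copy. This respects STU, because the terms with the two new legs on different copies cancel. Both versions of $C$ preserve compositions and tensor products.

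Let $\ca_u:\vn\to uu^*$ denote the cabling of a cap labeled $u$, and also the empty diagram on it. Pushing all legs to the left half of the caps, we write
\begin{equation}\label{eq:a}
Z(\ca_u)=(a_u\ot\id_{u^*})\circ\ca_u .
\end{equation}
The series $a_u:u\to u$ starts with $\id_u$, so it is invertible. For a labeled word $x$, define an automorphism $\theta_x$ of $Cx$ by
\[
\theta_\vn=\id,\qquad \theta_{xy}=\theta_x\ot\theta_y,\qquad
\theta_+=a_u,\quad \theta_-=\id_{u^*}\quad\text{for a letter labeled $u$}.
\]

\begin{lemma}\label{lem:cabling}
Every labeled $q$-tangle $\gamma:x\to y$ satisfies
\begin{equation}\label{eq:cabling}
ZC(\gamma)=\theta_y\circ CZ(\gamma)\circ\theta_x^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The identity passes to composites, tensor products and inverses. By (T1), it is enough to consider five cases.

Let $\gamma=\alpha$ or $\psi$. Since $C(t_{x,y})=t_{Cx,Cy}$, both $ZC(\gamma)$ and $CZ(\gamma)$ equal the morphism \eqref{eq:constraints} for the cabled words. Hence \eqref{eq:cabling} is the naturality of this morphism.

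For $\gamma=\ca$, the identity is \eqref{eq:a}.

Let $\gamma=\cu$, labeled $u$. For a series $e:u^*u\to\vn$ on the cabled cup, put
\[
\zeta(e)=(\id_u\ot e)\circ\alpha_{u,u^*,u}\circ(\ca_u\ot\id_u).
\]
The linear map $\zeta$ is injective, because in lowest degree it just straightens the strands. Apply $CZ$ and $ZC$ to the isotopy $(\id_+\ot\cu)\,\alpha_{+,-,+}\,(\ca\ot\id_+)=\id_+$. By naturality of $\alpha$ we get
\[
\zeta(CZ(\cu))=\id_u,\qquad a_u\circ\zeta(ZC(\cu))=\id_u .
\]
Thus $\zeta\big(ZC(\cu)\circ(\id_{u^*}\ot a_u)\big)=\zeta(ZC(\cu))\circ a_u=\id_u$, and injectivity gives \eqref{eq:cabling}.

Finally, let $\gamma=\tau$, labeled $u$. The two sides $p,q$ of \eqref{eq:cabling} both start with $\id_u$. By (T2) and the previous cases, $p^2=q^2$, that is, $p(p-q)+(p-q)q=0$. If $p-q$ had a nonzero term $d$ of lowest degree, this would give $2d=0$. So $p=q$.
\end{proof}

\section{The categories $\B$ and $\AB$}\label{sec:categories}

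In this section, we define the source and target of $\ZB$ in parallel terms.

\subsection{The category $\B$ of bottom tangles in handlebodies}

Let $V_m$ be a cube with $m$ handles attached in a row on its top face, and let $\ell$ be the middle line of its bottom face. Let $X_n$ be a union of $n$ oriented arcs. A \emph{bottom tangle} is a framed embedding of $X_n$ in $V_m$ whose $j$-th arc runs from the $2j$-th to the $(2j-1)$-st of $2n$ fixed points on $\ell$. Their isotopy classes form $\B(m,n)$.

A bottom tangle $T\in\B(m,n)$ determines an embedding $V_n\hookrightarrow V_m$. It takes the cube to a collar of the bottom face, and the $j$-th handle to a framed neighborhood of the $j$-th arc of $T$. The composite $T'\circ T$ is the image of $T'$ under this embedding. Tensor products are formed by placing handlebodies side by side. The objects of $\Bq$ are the parenthesized words in one letter $\bullet$, and $\Bq(v,w)=\B(|v|,|w|)$, where $|v|$ is the length. We write $v(x_1,\dots,x_m)$ for the tensor product parenthesized like $v$, and $v(+-)$ when every $x_i$ is $(+-)$.

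Regard each handle as a small cube, attached along two discs of its bottom face, its \emph{feet}. Cutting a diagram of $T\in\Bq(v,w)$ along the feet gives a \emph{decomposition} $T=[T_0;T_1,\dots,T_m]$ into $q$-tangles
\begin{equation}\label{eq:pieces}
T_0:v(y_1y_1',\dots,y_my_m')\to w(+-),\qquad T_i:\vn\to y_iy_i'\quad(1\le i\le m).
\end{equation}
Here $y_i$ and $y_i'$ are the words read on the two feet of the $i$-th handle, with any parentheses. We abbreviate this to $[T_0;(T_i)_i]$. Tangles $\gamma_i,\gamma_i'$ with sources $y_i,y_i'$ can slide through the feet:
\begin{equation}\label{eq:slide}
\big[T_0\circ v(\gamma_1\ot\gamma_1',\dots,\gamma_m\ot\gamma_m');\,(T_i)_i\big]
=\big[T_0;\,((\gamma_i\ot\gamma_i')\circ T_i)_i\big].
\end{equation}

\begin{lemma}\label{lem:slides}
Any two decompositions of $T$ are connected by slides \eqref{eq:slide}.
\end{lemma}

\begin{proof}
Two diagrams of $T$ in the square with $m$ bands are related by planar isotopies and framed Reidemeister moves. The latter can be shrunk and carried out inside the square. A generic planar isotopy changes the isotopy classes of the pieces only finitely often, when a crossing passes through a foot or a strand becomes tangent to one. These events are slides of a crossing, a cap or a cup, with vertical strands beside it. Changing the parentheses on a foot is the slide of a trivial tangle.
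\end{proof}

By pushing the contents of the handles into the cube, every $T'\in\Bq(w,w')$ can be written as $[U;(\ca_{u_j})_j]$. Label the $j$-th arc of $T$ by $u_j$, which labels all the pieces $T_i$. The definition of composition then reads
\begin{equation}\label{eq:comp}
[U;(\ca_{u_j})_j]\circ[T_0;(T_i)_i]=[U\circ CT_0;(CT_i)_i].
\end{equation}
The tensor product is given by
\begin{equation}\label{eq:tensor}
[T_0;(T_i)_i]\ot[T'_0;(T'_j)_j]=[T_0\ot T_0';(T_i)_i,(T_j')_j].
\end{equation}
Writing $g^\natural=[g;\ca,\dots,\ca]$, the identities, associativity isomorphisms and braidings of $\Bq$ are
\begin{equation}\label{eq:structure}
\id_v=\id_{v(+-)}^\natural,\quad
\alpha_{v,v',v''}=\alpha_{v(+-),v'(+-),v''(+-)}^\natural,\quad
\psi_{v,v'}=\psi_{v(+-),v'(+-)}^\natural .
\end{equation}

\subsection{Jacobi diagrams in handlebodies}

Let $Y$ be a union of oriented arcs. A \emph{Jacobi diagram on $Y$ in $V_m$} is a Jacobi diagram $D$ on $Y$ with a homotopy class of maps $(Y\cup D,\partial Y)\to(V_m,\ell)$. In a local relation, the part that varies is mapped to a point. The space $\AB(m,n)=\bigoplus_k\AB_k(m,n)$ is spanned by the Jacobi diagrams on $X_n$ in $V_m$ modulo STU, and is graded by degree.

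A \emph{chord diagram} is a Jacobi diagram without trivalent vertices. Applying STU to two different legs of a tripod gives the 4T relation $[t_{12},t_{13}+t_{23}]=0$, where $t_{ij}$ is a chord joining two of three short intervals of $Y$. We will use it in the following form.
\begin{itemize}
\item[$(*)$] If an arc of a chord diagram is doubled by cabling, then modulo 4T a chord joining the two copies can be moved from one end of them to the other.
\end{itemize}
Indeed, the motion is a homotopy except when the chord passes a leg, and each such passage is a 4T relation.

\begin{lemma}\label{lem:chords}
The span of chord diagrams on $Y$ in $V_m$ modulo 4T maps isomorphically onto the span of Jacobi diagrams on $Y$ in $V_m$ modulo STU.
\end{lemma}

\begin{proof}
Repeated use of STU expands any Jacobi diagram $D$ into chord diagrams. To get an inverse map, we show that the result is unique modulo 4T. We use induction on the number of trivalent vertices, for all $Y$ at once. By induction, an expansion depends only on its first step. Compare the first steps at two legs $1$ and $2$. If they are adjacent to different trivalent vertices, each step can be followed by the other, with the same outcome.

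Suppose they are adjacent to the same vertex $p$, and let $e$ be the third edge at~$p$. By a homotopy, send the two edges from $p$ to the legs, and short intervals $I_1,I_2\subset Y$ around the legs, to a point of $\ell$. Write $t$ for a chord from $I_1$ to $I_2$, and $e_i$ for the edge $e$ attached to $I_i$. Up to a common sign, the two first steps give the commutators $[t,e_1]$ and $-[t,e_2]$. Their difference is $[t,e_1+e_2]$.

Delete $p$, its two edges to the legs, and $I_1,I_2$. Attach $e$ to a new arc $A$, and call the result $R$. For a diagram $E$ on the $1$-manifold of $R$, define $\Lambda(E)$ as follows: double $A$, take the commutator with a chord joining the two copies, and insert the copies in place of $I_1,I_2$. The above difference is then $\Lambda(R)$.

The operation $\Lambda$ preserves the number of trivalent vertices, and takes STU relations to sums of STU relations. As $R$ has fewer trivalent vertices than $D$, the induction hypothesis lets us expand $\Lambda(R)$ by expanding $R$ first. But $\Lambda$ kills chord diagrams by $(*)$.
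\end{proof}

\subsection{The categories $\AB$ and $\hAqp$}

Let $D_0,\dots,D_m$ be Jacobi diagrams with sources and targets as in \eqref{eq:pieces}, whose $1$-manifolds glue to $X_n$. Mapping $D_0$ to the cube and $D_i$ to the $i$-th handle gives $[D_0;(D_i)_i]\in\AB(m,n)$. This bracket is multilinear and extends to series. It satisfies \eqref{eq:slide}, since both sides are the same graph with homotopic maps to $V_m$.

Every chord diagram $D'$ in $V_n$ has the form $[U;(\ca_{u_j})_j]$, because its chords can be shrunk and moved into the cube. Composition and tensor product in $\AB$ are defined by \eqref{eq:comp} and \eqref{eq:tensor}, read for diagrams. Thus $D'\circ D$ is obtained by replacing each passage of $D'$ through the $j$-th handle with a copy of the $j$-th arc of $D$, and distributing the legs of $D$ over the copies, with signs.

Let us check that this is well defined. It respects STU in $D$, and also 4T in $D'$, which can be placed in the cube. The homotopy class of $D'$ determines the sequences of passages up to two moves. The first slides a chord along two parallel passages, and has no effect by $(*)$. The second deletes two consecutive opposite passages. Here the terms with a leg on either of the two copies cancel in pairs, by moving the leg nearest to the turning point to the other copy. By Lemma \ref{lem:chords}, composition is therefore well defined.

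Degrees add under $\circ$ and $\ot$, so both operations extend to the degree-completion $\hA$. The category $\hAqp$ has the objects of $\Bq$, and $\hAqp(v,w)=\hA(|v|,|w|)$. Its identities, associativity isomorphisms and braidings are given by \eqref{eq:structure}, with \eqref{eq:constraints} on the right-hand sides. (These are the adjoint actions of the associator and the $R$-matrix in \cite[Section 9.3]{HM}.) The degree $0$ part of $\alpha$ is the identity, and that of $\psi$ is the symmetry of $\AB$. We need not verify any categorical axioms now, as they will follow in Section \ref{sec:end}.

\section{Construction of the functor $\ZB$}\label{sec:construction}

In this section, we show that \eqref{eq:def} respects all the operations just described.

\begin{proposition}\label{prop:functor}
Formula \eqref{eq:def} gives well-defined maps $\ZB:\Bq(v,w)\to\hAqp(v,w)$. They preserve compositions, tensor products, identities, associativity isomorphisms and braidings.
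\end{proposition}

\begin{proof}
Since $Z$ is a monoidal functor, it takes a slide \eqref{eq:slide} of tangles to a slide of diagrams. So $\ZB$ is well defined by Lemma \ref{lem:slides}. It preserves tensor products by \eqref{eq:tensor}. Theorem \ref{th:Z}(ii) gives $\ZB(g^\natural)=Z(g)^\natural$, so it preserves the morphisms \eqref{eq:structure}.

Let $T=[T_0;(T_i)_i]:v\to w$ and $T'=[U;(\ca_{u_j})_j]:w\to w'$. Label the $j$-th arc of $T$ by $u_j$. With the notation of \eqref{eq:pieces}, put
\[
\theta=\theta_{w(+-)}=w(a_{u_1}\ot\id,\dots,a_{u_n}\ot\id),\qquad
\theta_i=\theta_{y_i}\ot\theta_{y_i'} .
\]
By \eqref{eq:a} and a slide, $\ZB(T')=[Z(U)\,\theta;(\ca_{u_j})_j]$. Using in turn \eqref{eq:comp} for tangles, Lemma \ref{lem:cabling} and a slide, we find
\begin{align*}
\ZB(T'\circ T)
&=\big[Z(U)\,ZC(T_0);\ (ZC(T_i))_i\big]\\
&=\big[Z(U)\,\theta\,CZ(T_0)\,v(\theta_1^{-1},\dots,\theta_m^{-1});\ (\theta_i\,CZ(T_i))_i\big]\\
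&=\big[Z(U)\,\theta\,CZ(T_0);\ (CZ(T_i))_i\big].
\end{align*}
By \eqref{eq:comp} for diagrams, the last line is $\ZB(T')\circ\ZB(T)$.
\end{proof}

\section{Universality of $\ZB$}\label{sec:universality}

In this section, we invert $\ZB$ on the associated graded spaces and deduce the two theorems.

\subsection{The Vassiliev--Goussarov filtration}

Fix words $v,w$ of lengths $m,n$. As in \cite{HM}, a \emph{plot} in a diagram of $T\in\Bq(v,w)$ is a disc containing just a crossing or a positive curl. For a set $P$ of disjoint plots, put
\[
\langle T,P\rangle=\sum_{Q\subset P}(-1)^{|Q|}\,T_Q,
\]
where $T_Q$ is obtained by switching the crossings and removing the curls in $Q$. These elements with $|P|=k$ span the $k$-th term $\V^k$ of the \emph{Vassiliev--Goussarov filtration} of $\K\Bq(v,w)$. Let $\D^k\subset\hA(m,n)$ consist of the series with no term of degree less than $k$.

Let $L$ be a \emph{singular} bottom tangle, with $k$ transverse double points. Replacing each double point by the positive crossing minus the negative one gives $\rho(L)\in\V^k$. Up to sign, the $\rho(L)$ are the elements $\langle T,P\rangle$ whose plots are all crossings. Joining the two preimages of each double point by a chord, mapped to that point, gives a chord diagram $\delta(L)$ in $V_m$. Every chord diagram on $X_n$ in $V_m$ arises in this way.

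\begin{lemma}\label{lem:leading}
We have $\ZB(\V^k)\subset\D^k$, and $\ZB(\rho(L))\equiv\delta(L)$ modulo $\D^{k+1}$.
\end{lemma}

\begin{proof}
Decompose $T$ so that each plot is a factor $\psi_{+,+}^{\pm1}$ or $\tau$ of one of the pieces. By multilinearity, $\ZB\langle T,P\rangle$ is computed by replacing the values of these $k$ factors with
\[
\pm\big(Z(\psi_{+,+})-Z(\psi_{+,+}^{-1})\big)=\pm P_{+,+}\,(t_{+,+}+\cdots)
\qquad\text{or}\qquad Z(\tau)-\id_+ .
\]
Neither series has a term of degree $0$, and the first begins with a single chord. All other factors begin with the empty diagram.
\end{proof}

\subsection{Realization of chord diagrams}

\begin{lemma}\label{lem:realization}
The rule $\delta(L)\mapsto\rho(L)$ defines a surjective linear map
\[
G:\AB_k(m,n)\longrightarrow\V^k/\V^{k+1}.
\]
\end{lemma}

\begin{proof}
Suppose that $\delta(L)=\delta(L')$ as chord diagrams in $V_m$. Collapsing the chords is a homotopy equivalence, so there is a homotopy from $L$ to $L'$ in which each chord is always mapped to a point. By an ambient isotopy, drag the double points of $L$ along their tracks, and turn them so that $L$ and $L'$ agree in small balls around them. The remaining arcs are then homotopic relative to their ends in $V_m$, hence also in the complement of the balls. By general position, $L$ and $L'$ differ by isotopies, crossing changes and changes of framing. Each change adds one plot, so it alters $\rho(L)$ by an element of $\V^{k+1}$. Thus $G$ is defined on chord diagrams.

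Consider a 4T relation, involving three intervals and two chords. Realize its other $k-2$ chords by double points. Let the first two intervals cross at a further double point $p$ in a horizontal plane, and let the third pass vertically near $p$. Now move the third interval once around $p$. It meets the four half-branches at $p$ in turn, giving singular tangles $L_1,\dots,L_4$ with $k$ double points. At these moments $\rho$ jumps by $\pm\rho(L_i)$, with one sign for the two outgoing half-branches and the other sign for the two incoming ones. The jumps add up to zero, and the corresponding sum of the $\pm\delta(L_i)$ is the given relation. By Lemma \ref{lem:chords}, $G$ is defined on $\AB_k(m,n)$.

For surjectivity, suppose that a plot of $\langle T,P\rangle$ is a curl, where $|P|=k$. Let $s_r$ be the alternating sum over the other $k-1$ plots, with this curl replaced by $\tau^r$. Then
\[
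2\langle T,P\rangle=2(s_1-s_0)=(s_1-s_{-1})+(s_1-2s_0+s_{-1}).
\]
The last term lies in $\V^{k+1}$: write $\tau=\tau\tau\tau^{-1}$ and take both positive curls as plots. The term $s_1-s_{-1}$ is obtained by taking the crossing of the curl as a plot. So, modulo $\V^{k+1}$, the curl plots can be traded for crossing plots one at a time.
\end{proof}

\subsection{Proof of Theorems \ref{th:functor} and \ref{th:universal}}\label{sec:end}

By Lemma \ref{lem:leading}, $\ZB$ induces maps
\[
\Gr\ZB:\V^k/\V^{k+1}\longrightarrow\AB_k(m,n)
\]
with $\Gr\ZB\circ G=\id$. Since $G$ is surjective, both maps are bijective. By induction on $k$, we obtain isomorphisms
\begin{equation}\label{eq:iso}
\ZB:\K\Bq(v,w)/\V^k\overset{\cong}{\longrightarrow}\hAqp(v,w)/\D^k\qquad(k\ge0).
\end{equation}

In particular, $\ZB(\K\Bq)$ is dense in $\hAqp$. Each axiom of a braided monoidal category is an identity between continuous multilinear expressions in morphisms. By Proposition \ref{prop:functor} these identities hold on $\ZB(\K\Bq)$, so they hold in $\hAqp$. This proves Theorem \ref{th:functor}.

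By \eqref{eq:iso}, $\V^k$ is the preimage of $\D^k$. Since degrees add under $\circ$ and $\ot$, both $\V^k\circ\V^l$ and $\V^k\ot\V^l$ lie in $\V^{k+l}$. Hence $\widehat{\K\Bq}=\varprojlim\K\Bq/\V^k$ is a filtered linear braided monoidal category. The inverse limit of \eqref{eq:iso} is the required isomorphism $\widehat{\K\Bq}\cong\hAqp$.

Finally, changing the parentheses of $v$ or $w$ composes $\ZB(T)$ with morphisms built from the $\alpha^{\pm1}$, which are identities in degree $0$. So $\Gr\ZB$ does not depend on parentheses, and it is an isomorphism $\Gr\K\B\to\AB$ of graded linear strict monoidal categories. It takes the braiding to the degree $0$ part of $\psi$, which is the symmetry of $\AB$. This proves Theorem \ref{th:universal}.\qed

\end{document}
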